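\documentclass{amsart}

\newcommand{\matr}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}
\newcommand{\tpc}[3]{\{#1,#2,#3\}}
\newcommand{\br}[3]{\langle #1,\,#2,\,#3\rangle}
\newcommand{\kbta}{K\overline{\otimes}A}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Id}{Id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[The holomorphic characterization of operator algebras]{A short proof of the holomorphic characterization of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47L25, 47L30; Secondary 17C65, 46G20}
\keywords{operator algebra, completely symmetric part, partial triple product, complete holomorphic vector field, unitary trick}

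\begin{abstract}
A short proof is given of the theorem of Neal and Russo which singles out the unital operator algebras among operator spaces by two conditions on complete holomorphic vector fields. The second of these conditions is also shown to follow from the first.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
By the theorem of Blecher, Ruan and Sinclair \cite{BRS}, an operator space equipped with a completely contractive product and a unit of norm one is an operator algebra. Neal and Russo \cite{NR} discovered that the product need not be given in advance: it can be recovered from the complete holomorphic vector fields $h_a$ on the unit balls of the matrix spaces. Their result is the following. (The fields $h_a$ are recalled in subsection 1.2, and the completely symmetric part $CS(A)$ in section 2.)

\begin{theorem}[Neal, Russo \cite{NR}]\label{thm:main}
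For an operator space $A$ to be completely isometric to a unital operator algebra, it is necessary and sufficient that some $v\in CS(A)$ of norm one satisfy
\begin{description}
\item[(i)] $h_v(x+v)-h_v(x)-h_v(v)+v=-2x$ for every $x\in A$;
\item[(ii)] $\|V-h_V(X)\|\le\|X\|^2$ for every $n$ and every $X\in M_n(A)$, where $V=\diag(v,\dots,v)\in M_n(A)$.
\end{description}
\end{theorem}

In the notation of the partial triple product, (i) and (ii) read
\begin{equation}\label{eq:hyp}
\tpc{x}{v}{v}=x\qquad\text{and}\qquad\|\tpc{X}{V}{X}\|\le\|X\|^2.
\end{equation}

The difficulty is to construct a product on $A$ which has $v$ as its unit and satisfies $\tpc XVX=X\cdot X$ for matrices of every size. The only earlier proof known to us is that of \cite{NR}. It first shows that $CS(A)$ is a ternary ring of operators, using contractive projection theorems and the main result of \cite{NR03}. It then reaches the product and its properties through fourteen lemmas on $2$ by $2$ matrices, a case analysis for $4$ by $4$ matrices, and an induction, with repeated use of (i) and of the Jordan triple identity.

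The proof given here needs none of these steps. As in \cite{NR}, the starting point is that multiplication by scalar unitary matrices preserves the partial triple product. We write this fact as a \emph{polynomial} identity, which then holds for all scalar matrices by Weyl's unitary trick. With singular matrices available, a single substitution reduces every triple product to one whose outer variables are $\diag(x,0)$ and $\diag(0,y)$. This yields $\tpc XVX=X\cdot X$ for every $v\in CS(A)$, without (i) or (ii). That $v$ is a unit then follows from Kakutani's observation that the identity operator is an extreme contraction (see \cite[1.6.6]{Sakai}).

The product itself is that of Neal and Russo. We also keep their use of an off-diagonal matrix to pass from squares to products, and their final appeal to \cite{BRS}. No result of \cite{NR} or \cite{NR03} is assumed.

The polynomial identity is proved in section 2, the product is constructed in section 3, and Theorem~\ref{thm:main} is deduced in section 4. There we also prove a supplement which appears to be new: condition (ii) can be omitted (Theorem~\ref{thm:redundant}).

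\subsection{Background}
An {\bf operator space} is a closed subspace $A\subset B(H)$, with $M_n(A)$ normed as a subspace of $B(H^n)$. A {\bf unital operator algebra} is a closed subalgebra of $B(H)$ with a unit of norm one. Such a unit is an orthogonal projection, so we may take it to be $I_H$. Any bilinear product on $A$ extends to $M_n(A)$ by $(X\cdot Y)_{ij}=\sum_k x_{ik}\cdot y_{kj}$.

\begin{theorem}[Blecher, Ruan, Sinclair \cite{BRS}]\label{thm:brs}
Let $A$ be an operator space with a bilinear product, not assumed associative, which has a two-sided unit of norm one and satisfies $\|X\cdot Y\|\le\|X\|\|Y\|$ for all $n$ and all $X,Y\in M_n(A)$. Then $A$ is completely isometrically isomorphic to a unital operator algebra.
\end{theorem}

Let $E$ be a complex Banach space with open unit ball $E_0$. A holomorphic vector field $h:E_0\to E$ is {\bf complete} if, for every initial point in $E_0$, the equation $z'(t)=h(z(t))$ has a solution in $E_0$ defined for all real $t$. The {\bf symmetric part} of $E$ is $S(E)=\{h(0):h\text{ is complete}\}$. The following basic result defines the fields $h_a$; see also \cite{BKU} and the summary in \cite[section 1]{PS}.

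\begin{theorem}[Kaup, Upmeier \cite{KU}]\label{thm:ku}
$S(E)$ is a closed complex subspace of $E$. For each $a\in S(E)$ there is exactly one continuous homogeneous quadratic polynomial $Q_a:E\to E$ such that $h_a(z)=a-Q_a(z)$ is complete on $E_0$. The map $a\mapsto Q_a$ is conjugate linear.
\end{theorem}

We regard the polynomial $h_a$ as defined on all of $E$. The {\bf partial triple product} is given by
\[
2\tpc xay=Q_a(x+y)-Q_a(x)-Q_a(y)\qquad(x,y\in E,\ a\in S(E)).
\]
It is symmetric and bilinear in $x,y$, and $\tpc xax=Q_a(x)$. This gives the restatement (\ref{eq:hyp}). The classical example is a C$^*$-algebra $E$, for which $S(E)=E$ and $Q_a(z)=za^*z$; the flow of $h_a$ consists of M\"obius transformations \cite{Harris}.

We record three consequences of the uniqueness of $Q_a$.

\begin{lemma}\label{lem:basic}
Let $a\in S(E)$.
\begin{description}
\item[(a)] If $\psi$ is a linear isometry of $E$ onto a Banach space $F$, then $\psi a\in S(F)$ and $\psi\tpc xay=\tpc{\psi x}{\psi a}{\psi y}$.
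\item[(b)] Let $F\subset E$ be a closed subspace containing $a$. If $Q_a(F)\subset F$, then $a\in S(F)$, with quadratic polynomial $Q_a|_F$. This applies whenever $F$ is the common fixed space of a family of surjective linear isometries of $E$.
\item[(c)] For any Banach space $F$, we have $(a,0)\in S(E\oplus_\infty F)$ and $Q_{(a,0)}(x,y)=(Q_a(x),0)$.
\end{description}
\end{lemma}

\begin{proof}
Each of the fields $\psi\circ h_a\circ\psi^{-1}$, $h_a|_F$ and $(x,y)\mapsto(h_a(x),0)$ is a constant minus a homogeneous quadratic polynomial, so we need only check that it is complete. This is clear for the first and the third. For the second, the set of times at which an integral curve of $h_a$ lies in $F$ is closed, and it is open by local existence in $F$ and uniqueness in $E$. So a curve which starts in $F_0$ stays there. The last sentence of (b) follows from (a).
\end{proof}

\section{The completely symmetric part and scalar matrices}

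Let $A$ be an operator space. We write $M_n$ for the scalar $n$ by $n$ matrices, $e_{ij}$ for the matrix units, and $x\otimes\gamma=[\gamma_{ij}x]$ for $x\in A$ and $\gamma\in M_n$. Bordering by zeros gives inclusions $A=M_1(A)\subset M_2(A)\subset\cdots$. The closure of their union is $\kbta$, where $K$ denotes the compact operators on $\ell_2$. The {\bf completely symmetric part} of $A$ is
\[
CS(A)=\{v\in A: v\otimes e_{11}\in S(\kbta)\}.
\]
In this section and the next, $v$ is an arbitrary element of $CS(A)$.

If $\alpha,\beta$ are unitaries on $\ell_2$, then $Z\mapsto\alpha Z\beta$ is an isometry of $\kbta$ onto itself. Applying Lemma~\ref{lem:basic}(a) to permutations and taking linear combinations, we get $v\otimes\gamma\in S(\kbta)$ for all $\gamma\in M_n$. Moreover, $M_n(A)$ is the common fixed space of left and right multiplication by $I_n\oplus(-I)$. By Lemma~\ref{lem:basic}(b), therefore, $v\otimes\gamma\in S(M_n(A))$, and
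\[
\br X\gamma Y:=2\tpc{X}{v\otimes\gamma^*}{Y}\qquad(X,Y\in M_n(A),\ \gamma\in M_n)
\]
is the same element of $M_n(A)$ whether it is computed in $M_n(A)$, in a larger $M_N(A)$, or in $\kbta$. In particular, $h_v$ and $h_V$ in Theorem~\ref{thm:main} are unambiguous. Note that $\br X\gamma Y$ is symmetric in $X,Y$ and complex linear in all three variables.

\begin{lemma}\label{lem:cov}
For all $X,Y\in M_n(A)$ and all $\alpha,\beta,\gamma\in M_n$,
\begin{equation}\label{eq:cov}
\br{\alpha X\beta}{\gamma}{\alpha Y\beta}=\alpha\,\br{X}{\beta\gamma\alpha}{Y}\,\beta .
\end{equation}
\end{lemma}

\begin{proof}
For unitary $\alpha,\beta$ this is Lemma~\ref{lem:basic}(a), because the isometry $Z\mapsto\alpha Z\beta$ carries $v\otimes(\beta\gamma\alpha)^*$ to $v\otimes\gamma^*$.

Both sides of (\ref{eq:cov}) are complex polynomials in the entries of $\alpha$ and $\beta$. A complex polynomial $p:M_n\to M_n(A)$ which vanishes on the unitaries is zero. Indeed, the entire function $\zeta\mapsto p(e^{i\zeta})$ vanishes on the hermitian matrices, which are a real form of $M_n$, and hence everywhere; so $p$ vanishes near $I_n$. Apply this first to $\alpha$ and then to $\beta$.
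\end{proof}

\section{Construction of the algebra product}

\begin{lemma}\label{lem:two}
Let $x,y\in A$, and put $X=x\otimes e_{11}$ and $Y=y\otimes e_{22}$. Then
\[
\br{X}{e_{11}}{Y}=0\qquad\text{and}\qquad\br{X}{e_{12}}{Y}\in A\otimes e_{12}.
\]
\end{lemma}

\begin{proof}
The diagonal matrices in $M_2(A)$ are the fixed space of conjugation by $\diag(1,-1)$, and they form an isometric copy of $A\oplus_\infty A$. By Lemma~\ref{lem:basic}(b) and (c), $Q_{v\otimes e_{11}}(X+Y)=Q_v(x)\otimes e_{11}$. This does not depend on $y$, so the mixed term $\br X{e_{11}}Y$ is zero.

Next use (\ref{eq:cov}) with $\gamma=e_{12}$, taking $(\alpha,\beta)=(e_{22},I_2)$ and then $(\alpha,\beta)=(I_2,e_{11})$. In both cases $\beta\gamma\alpha=e_{12}$, and the left side is zero because $e_{22}X=0$ and $Ye_{11}=0$. Thus the second row and the first column of the $2$ by $2$ matrix $\br X{e_{12}}Y$ vanish.
\end{proof}

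\begin{definition}\label{def:product}
The bilinear product $x\cdot y$ on $A$ is defined by
\[
(x\cdot y)\otimes e_{12}=\br{x\otimes e_{11}}{e_{12}}{y\otimes e_{22}}.
\]
\end{definition}

\begin{proposition}\label{prop:formula}
For all $X,Y\in M_n(A)$ and $\gamma\in M_n$,
\begin{equation}\label{eq:formula}
\br X\gamma Y=(X\gamma)\cdot Y+(Y\gamma)\cdot X .
\end{equation}
In particular, $2\tpc XVY=X\cdot Y+Y\cdot X$ for $V=v\otimes I_n$.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Let $\Delta(X,\gamma,Y)$ be the left side of (\ref{eq:formula}) minus the right side. It is trilinear, and symmetric in $X,Y$. Bilinearity of the product gives $(\alpha X\beta\gamma)\cdot(\alpha Y\beta)=\alpha\big((X\beta\gamma\alpha)\cdot Y\big)\beta$, so by Lemma~\ref{lem:cov},
\begin{equation}\label{eq:delta}
\Delta(\alpha X\beta,\gamma,\alpha Y\beta)=\alpha\,\Delta(X,\beta\gamma\alpha,Y)\,\beta .
\end{equation}

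By Lemma~\ref{lem:two} and Definition~\ref{def:product}, $\Delta(x\otimes e_{11},\gamma,y\otimes e_{22})=0$ for all $x,y\in A$ when $\gamma$ is $e_{11}$ or $e_{12}$. With $\sigma=e_{12}+e_{21}$, (\ref{eq:delta}) and symmetry give
\[
\Delta(x\otimes e_{11},\gamma,y\otimes e_{22})=\sigma\,\Delta(y\otimes e_{11},\sigma\gamma\sigma,x\otimes e_{22})\,\sigma .
\]
So the same holds when $\gamma$ is $e_{22}$ or $e_{21}$, and hence for every $\gamma\in M_2$.

Now let $\gamma\in M_n$, and let $i,j,k,l\le n$ be any indices, distinct or not. Put $\alpha=e_{i1}+e_{k2}$ and $\beta=e_{1j}+e_{2l}$. Then $\alpha e_{11}\beta=e_{ij}$, $\alpha e_{22}\beta=e_{kl}$ and $\beta\gamma\alpha\in M_2$, so that
\[
\Delta(x\otimes e_{ij},\gamma,y\otimes e_{kl})=\alpha\,\Delta(x\otimes e_{11},\beta\gamma\alpha,y\otimes e_{22})\,\beta=0 .
\]
By linearity, $\Delta=0$.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
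\emph{Sufficiency.} By Proposition~\ref{prop:formula}, the hypotheses (\ref{eq:hyp}) say that
\[
v\cdot x+x\cdot v=2x\qquad\text{and}\qquad\|Z\cdot Z\|\le\|Z\|^2
\]
for all $x\in A$ and all square matrices $Z$ over $A$. If $X,Y\in M_n(A)$ are contractions, then so are
\[
Z=\matr0XY0\qquad\text{and}\qquad Z\cdot Z=\matr{X\cdot Y}00{Y\cdot X}.
\]
By homogeneity, $\|X\cdot Y\|\le\|X\|\|Y\|$ for all $X,Y\in M_n(A)$.

Since $\|v\|=1$, the operators $Lx=v\cdot x$ and $Rx=x\cdot v$ are contractions on $A$, and $L+R=2\Id$. If $f$ is an extreme point of the closed unit ball of the dual of $A$, then $f=\frac12(f\circ L+f\circ R)$ forces $f\circ L=f\circ R=f$. Such functionals separate the points of $A$, by the Krein--Milman theorem, so $L=R=\Id$. Thus $v$ is a unit, and Theorem~\ref{thm:brs} applies.

\emph{Necessity} (compare \cite[Corollary 2.9]{AS}). By Lemma~\ref{lem:basic}(a), the conditions are preserved by surjective complete isometries. So let $A$ be a closed subalgebra of $B(H)$ containing $v=I_H$. For each $n$, the closed subalgebra $\kbta$ of the C$^*$-algebra $K\overline{\otimes}B(H)$ contains $V=v\otimes I_n=V^*$, and is therefore invariant under $Z\mapsto ZV^*Z$. By Lemma~\ref{lem:basic}(b), $v\in CS(A)$ and $Q_V(X)=X^2$ for $X\in M_n(A)$. Both parts of (\ref{eq:hyp}) follow.
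\end{proof}

We now show that (ii) and the normalization of $v$ are automatic. For this supplement only, we use one more standard fact, the Jordan triple identity (\cite{BKU}; see \cite[section 1]{PS}): for $a,c\in S(E)$ and $x,y\in E$, we have $\tpc aac\in S(E)$ and
\begin{equation}\label{eq:jordan}
\delta\tpc xcy=\tpc{\delta x}cy-\tpc x{\delta c}y+\tpc xc{\delta y},\qquad\text{where }\delta z=2\tpc aaz .
\end{equation}

\begin{theorem}\label{thm:redundant}
Let $A$ be a nonzero operator space. If $v\in CS(A)$ satisfies {\rm(i)}, then $\|v\|=1$ and $v$ satisfies {\rm(ii)}. Consequently, $A$ is completely isometric to a unital operator algebra if and only if some $v\in CS(A)$ satisfies {\rm(i)}.
\end{theorem}

\begin{proof}
Define $L$ and $R$ as above. By (i) and Proposition~\ref{prop:formula}, $L+R=2\Id$ and $v\cdot v=v$. We first show, without (ii), that $v$ is a unit. For $y\in A$, consider the following elements of $M_2(A)$:
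\[
a=v\otimes e_{11},\qquad c=v\otimes e_{22},\qquad X=v\otimes(e_{12}+e_{21}),\qquad Y=y\otimes e_{22}.
\]
By (\ref{eq:formula}), $\delta Z=a\cdot Z+Z\cdot a$, so $\delta X=X$ and $\delta c=\delta Y=0$. By (\ref{eq:jordan}), $\delta$ fixes $W=2\tpc XcY$. But (\ref{eq:formula}) gives
\[
W=\matr0{Ly}{Ry}0,\qquad\delta W=\matr0{L^2y}{R^2y}0 .
\]
Hence $L^2=L$ and $R^2=R$. Substituting $R=2\Id-L$, we get $0=R^2-R=2(\Id-L)$, so $L=R=\Id$.

Now let $\tilde V=\diag(V,0)\in M_{2n}(A)$. By (\ref{eq:formula}), in terms of $n$ by $n$ blocks,
\[
h_{\tilde V}\left(\matr{Z_{11}}{Z_{12}}{Z_{21}}{Z_{22}}\right)
=\matr{V-Z_{11}\cdot Z_{11}}{-Z_{11}\cdot Z_{12}}{-Z_{21}\cdot Z_{11}}{-Z_{21}\cdot Z_{12}} .
\]
Given $X\in M_n(A)$ with $\|X\|<1$, consider the curve
\[
Z(t)=\matr{(\tanh t)\,V}{(\sech t)\,X}{(\sech t)\,X}{-(\tanh t)\,X\cdot X},
\]
which in a C$^*$-algebra would be an orbit of M\"obius transformations. Since $V$ is a unit for $M_n(A)$, the formulas $\tanh'=1-\tanh^2=\sech^2$ and $\sech'=-\tanh\sech$ show that $Z'(t)=h_{\tilde V}(Z(t))$. Also $\|Z(0)\|=\|X\|<1$. By completeness of $h_{\tilde V}$ and uniqueness of solutions, $\|Z(t)\|<1$ for all $t$. Letting $t\to\infty$ in the diagonal blocks, we obtain $\|v\|\le1$ and $\|\tpc XVX\|=\|X\cdot X\|\le1$. Condition (ii) follows by homogeneity.

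Finally, $v\ne0$ because it is a unit for $A\neq0$, and $\|v\|=\|v\cdot v\|\le\|v\|^2$. So $\|v\|=1$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

Neal and Russo ask when $CS(A)$ consists of quasimultipliers, the elements which by \cite{Kaneda} induce the operator algebra products on $A$. Since Definition~\ref{def:product} does not require (i), it suggests a related question, which we do not pursue here.

\begin{problem}
For every $v\in CS(A)$ with $\|v\|\le1$, is $(A,\cdot)$ completely isometrically isomorphic to a (possibly nonunital) operator algebra?
\end{problem}

\begin{thebibliography}{10}

\bibitem{AS} J. Arazy and B. Solel, \emph{Isometries of nonselfadjoint operator algebras}, J. Funct. Anal. \textbf{90} (1990), 284--305.

\bibitem{BRS} D. P. Blecher, Z.-J. Ruan and A. M. Sinclair, \emph{A characterization of operator algebras}, J. Funct. Anal. \textbf{89} (1990), 188--201.

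\bibitem{BKU} R. Braun, W. Kaup and H. Upmeier, \emph{On the automorphisms of circular and Reinhardt domains in complex Banach spaces}, Manuscripta Math. \textbf{25} (1978), 97--133.

\bibitem{Harris} L. A. Harris, \emph{Bounded symmetric homogeneous domains in infinite dimensional spaces}, Proceedings on Infinite Dimensional Holomorphy, Lecture Notes in Math. 364, Springer, 1974, pp. 13--40.

\bibitem{Kaneda} M. Kaneda, \emph{Quasi-multipliers and algebrizations of an operator space}, J. Funct. Anal. \textbf{251} (2007), 346--359.

\bibitem{KU} W. Kaup and H. Upmeier, \emph{Banach spaces with biholomorphically equivalent unit balls are isomorphic}, Proc. Amer. Math. Soc. \textbf{58} (1976), 129--133.

\bibitem{NR03} M. Neal and B. Russo, \emph{Operator space characterizations of C$^*$-algebras and ternary rings}, Pacific J. Math. \textbf{209} (2003), 339--364.

\bibitem{NR} M. Neal and B. Russo, \emph{A holomorphic characterization of operator algebras}, Math. Scand. \textbf{115} (2014), 229--268; arXiv:1207.7353. (Our description of the proof refers to the arXiv version.)

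\bibitem{PS} A. M. Peralta and L. L. Stach\'o, \emph{Von Neumann algebra preduals satisfy the linear biholomorphic property}, Math. Scand. \textbf{118} (2016), 277--284.

\bibitem{Sakai} S. Sakai, \emph{C$^*$-algebras and W$^*$-algebras}, Springer, 1971.

\end{thebibliography}

\end{document}
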